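\documentclass[12pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\title[Observability at finitely many times]{Sharp observability of the periodic Schr\"odinger equation at finitely many times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be a solution of the free Schr\"odinger equation on the circle $\T=\R/\Z$, and let $t_1,\dots,t_m$ be times whose pairwise differences are irrational multiples of the period of the flow. We prove that
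$$\|u(0)\|_{L^2(\T)}^2\le C\sum_{j=1}^m\int_{O_j}|u(t_j,x)|^2\,dx$$
for all open sets $O_j\subset\T$ with $\sum_j|O_j|>1$, and that the threshold $1$ is optimal. For continuous weights in place of the sets $O_j$, we find a necessary and sufficient condition for this inequality for an arbitrary finite set of times.
\end{abstract}

\maketitle

\section{Introduction}

Put $e(x)=e^{2\pi i x}$. For $t\in\R$ and a distribution $f$ on $\T=\R/\Z$, let
$$U_tf(x):=\sum_{n\in\Z}\widehat f(n)\,e\left(nx-\tfrac12tn^2\right),$$
so that $u(t,\cdot)=U_tf$ solves the Schr\"odinger equation $4\pi i\,\partial_tu+\partial_x^2u=0$. Given distinct times $t_1,\dots,t_m$ and sets $O_1,\dots,O_m\subset\T$, we ask whether there is a constant $C$ such that
\begin{equation}\label{eq:obs}
\|f\|_2^2\le C\sum_{j=1}^m\int_{O_j}|U_{t_j}f(x)|^2\,dx\quad\text{for all } f\in L^2(\T).
\end{equation}
We call \eqref{eq:obs} the {\it observability inequality}. By duality, it says that any state can be steered to any other state by $m$ impulses, the $j$-th of which acts on $O_j$ at time $t_j$.

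On the line, observability at two times is a form of the uncertainty principle for the Fourier transform. On the circle there is an arithmetic obstruction. If $t$ is rational, then $U_tf$ is a finite linear combination of translates of $f$, so the supports of $f$ and $U_tf$ may both have arbitrarily small measure. We show that, apart from this effect, the only obstruction is the count of degrees of freedom.

\subsection{The case of irrational differences}

\begin{maintheorem}\label{th:1}
Suppose that $t_i-t_j\notin\Q$ for all $i\ne j$.
\begin{enumerate}
\item[(a)] Every nonzero distribution $f$ on $\T$ satisfies
$$\sum_{j=1}^m\left|\T\setminus\supp U_{t_j}f\right|\le1.$$
\item[(b)] Inequality \eqref{eq:obs} holds for all open sets $O_j$ with $\sum_j|O_j|>1$.
\item[(c)] If $K_j\subset\T$ are compact and $\sum_j|K_j|<1$, then there is a nonzero $f\in C^\infty(\T)$ such that $U_{t_j}f=0$ on $K_j$ for every $j$. This part holds for arbitrary times.
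\end{enumerate}
\end{maintheorem}

No Diophantine condition is imposed on the times, and the shapes and positions of the sets play no role. For $m=2$, part (a) reads
$$|\supp f|+|\supp U_tf|\ge1\quad\text{for } f\ne0,\ t\notin\Q.$$
For a fixed observation region, the theorem gives the number of snapshots needed.

\begin{maincorollary}\label{cor:1}
Let $\tau\notin\Q$ and let $\omega\subset\T$ be open. If $m|\omega|>1$, then \eqref{eq:obs} holds with $t_j=j\tau$ and $O_j=\omega$. If $m|\overline\omega|<1$, then it fails for $O_j=\omega$ and every choice of $m$ times.
\end{maincorollary}

We also obtain an uncertainty principle on the line for functions with periodic gaps. The {\it density} of a $P$-periodic set $\Omega\subset\R$ is $|\Omega\cap[0,P]|/P$.

\begin{maincorollary}\label{cor:2}
Let $\Omega_1,\Omega_2\subset\R$ be open sets with periods $P_1,P_2>0$, where $P_1P_2\notin\Q$. If the sum of their densities exceeds $1$, then
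$$\int_\R|F|^2\le C\left(\int_{\Omega_1}|F|^2+\int_{\Omega_2}|\widehat F|^2\right)\quad\text{for all } F\in L^2(\R).$$
\end{maincorollary}

\subsection{The general case}\label{subs:general}
Observations made at times with a rational difference may repeat each other, so measures have to be replaced by ranks.

Split $\{1,\dots,m\}$ into classes $C_1,\dots,C_p$, placing $i$ and $j$ in the same class when $t_i-t_j\in\Q$. For each $\alpha$, let $\tau_\alpha$ be one of the times $t_j$ with $j\in C_\alpha$. Let $\Gamma\subset\R$ be the group generated by all the differences $t_i-t_j$. Since $\Gamma\cap\Q$ is finitely generated, we can fix $q\in\N$ such that
\begin{equation}\label{eq:q}
q\,(\Gamma\cap\Q)\subset2\Z.
\end{equation}
Write $\Z_q=\Z/q\Z$. By \eqref{eq:q}, for $j\in C_\alpha$ and $b\in\Z_q$ the formula
$$w_{j,b}(r):=e\left(\frac{rb}{q}-\frac{(t_j-\tau_\alpha)r^2}{2}\right)$$
defines a function of $r\in\Z_q$.

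\begin{definition}\label{def:kappa}
Let $S=(S_1,\dots,S_m)$ be measurable subsets of $\T$ and let $E\subset\Z_q$ be nonempty. Put
$$W_\alpha^S(x):=\spn\left\{w_{j,b}|_E \;:\; j\in C_\alpha,\ b\in\Z_q,\ x+b/q\in S_j\right\}\subset\CC^E$$
and
$$\kappa(E,S):=\frac1{\#E}\sum_{\alpha=1}^p\int_\T\dim W_\alpha^S(x)\,dx,\qquad \kappa(S):=\min_{E}\kappa(E,S).$$
\end{definition}

We shall see in Section \ref{sect:Th1} that $\kappa(S)=\sum_j|S_j|$ under the hypothesis of Theorem \ref{th:1}.

\begin{maintheorem}\label{th:2}
Let $t_1,\dots,t_m$ be arbitrary distinct times. Let $a_1,\dots,a_m\in C(\T)$ be nonzero functions and put $O_j=\{a_j\ne0\}$. If $p\ge2$, then the inequality
\begin{equation}\label{eq:wobs}
\|f\|_2^2\le C\sum_{j=1}^m\|a_jU_{t_j}f\|_2^2,\quad f\in L^2(\T),
\end{equation}
holds with some $C$ if and only if $\kappa(O)>1$. If $p=1$, then it holds if and only if, for $E=\Z_q$, we have $W_1^O(x)=\CC^E$ at every $x\in\T$.
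\end{maintheorem}

The case $p=1$ is elementary and is included for completeness.

\begin{remark}
We do not decide \eqref{eq:obs} in the borderline case $\sum_j|O_j|=1$, and we do not treat general measurable observation sets. Theorem \ref{th:1} does not carry over verbatim to $\T^2$. Indeed, if $f_1$ and $U_tf_2$ are supported in short arcs, then the solution with initial value $f_1\otimes f_2$ is supported in a narrow strip at each of the times $0$ and $t$.
\end{remark}

\subsection{State of the Art}
When the solution is observed during a whole time interval, any nonempty open subset of the torus suffices. This goes back to Haraux \cite{Har} and Jaffard \cite{Jaf}. Their proofs use Ingham-type inequalities in the time variable and do not give a count of snapshots.

Observability at two times in $\R^n$ was established by Wang, Wang and Zhang \cite{WWZ} for complements of balls. They also showed that it is equivalent to an uncertainty principle for the Fourier transform. The principles of Amrein and Berthier \cite{AB}, Nazarov \cite{Naz}, and Shubin, Vakilian and Wolff \cite{SVW} apply when the unobserved sets have finite measure or are thin at the scale $1/|x|$. Periodic unions of intervals are of neither kind. Gan and Yang \cite{GY} recently proved a two-time inequality on $\T^k\times\R^n$, in which the second observation region contains the whole torus factor.

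The contrast between rational and irrational times on the circle is known as the Talbot effect. It has been studied mainly in terms of the regularity of solutions, see \cite{BK,KR}.

Two earlier results are closest to ours. The first is Tao's inequality $\#\supp f+\#\supp\widehat f\ge N+1$ on the cyclic group of prime order $N$ \cite{Tao}. The case $m=2$ of Theorem \ref{th:1}(a) is a continuous analogue of it. The second is the duality for simple quasicrystals due to Matei and Meyer \cite{MM}, extended to measurable spectra by Bertolini, Florit-Simon, Liehr and Taylor \cite{BFLT}. If $U_tf$ vanishes on an arc, then the sequence $k\mapsto e(tk^2/2+kx)f(x+kt)$ has a spectral gap. Hence this duality gives the uniqueness statement for $m=2$ when one of the two sets is a single arc. That argument uses only one gap, whereas Theorem \ref{th:1} adds up all the gaps at all the times. We know of no earlier result of this kind.

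Several of our tools are adapted from classical work. Section \ref{sect:Crit} combines Beurling's weak limit method \cite{Beu} with Sj\"ostrand's commutator argument \cite{Sj}. The counting in Section \ref{sect:Constr} is a finite-dimensional form of Landau's necessary density condition \cite{Lan}. The use of a first contact of supports is in the spirit of the Titchmarsh convolution theorem \cite{Tit}. All the statements we need are proved below.

\subsection{Structure of the paper}
Section \ref{sect:Outline} sketches the argument. In Section \ref{sect:Crit} we reduce observability to uniqueness. In Section \ref{sect:Constr} we construct solutions with prescribed zeros and linear relations between observations. Section \ref{sect:Contact} contains two lemmas on the first contact of supports. In Section \ref{sect:Lemma} we prove the main lemma, from which Theorems \ref{th:1} and \ref{th:2} are derived in Sections \ref{sect:Th1} and \ref{sect:Th2}.

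\subsection{Notations}
Fourier coefficients and Fourier transforms are taken with the kernel $e(-x\xi)$. The symbols $|A|$ and $\#A$ stand for Lebesgue measure and cardinality, and $\|x\|_\T$ is the distance from $x$ to $\Z$. We write $A\lesssim B$ if $A\le CB$ with a constant independent of the function being estimated.

Put $T_yf(x)=f(x-y)$ and $M_kf(x)=e(kx)f(x)$. The operator $U_t$ commutes with translations and convolutions, and it satisfies the Galilean identity
\begin{equation}\label{eq:gal}
U_tM_k=e\left(-\tfrac12tk^2\right)M_kT_{tk}U_t,\quad k\in\Z.
\end{equation}
For $\theta\in\R^N$ and $\eta>0$ we consider the Bohr set
$$B(\theta,\eta):=\{l\in\Z:\|l\theta_i\|_\T<\eta\text{ for all } i\}.$$
We use the standard fact that it is {\it relatively dense}: for some $R$, every real number lies within distance $R$ of it.

\section{Outline of the paper}\label{sect:Outline}
We describe the proof of Theorem \ref{th:1}(a) in the model case $q=1$. Suppose that $f\ne0$ is smooth and that $U_{t_j}f$ vanishes on $O_j$, where $\sum_j|O_j|>1$.

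Since there are too many observations, they are linearly dependent. That is, there are functions $h_j\in C_c^\infty(O_j)$, not all zero, such that $\sum_jU_{-t_j}h_j=0$. Testing this relation against $M_kT_sf$ and using \eqref{eq:gal}, we get
$$\sum_{j=1}^me\left(-\tfrac12t_jk^2\right)\int_\T e(kx)\,(U_{t_j}f)(x-s-t_jk)\,\overline{h_j(x)}\,dx=0,\quad s\in\R,\ k\in\Z.$$
If all the shifts $s+t_jk$ are small modulo $1$, then the two supports in each term are disjoint. Now we increase $s$ until the first pair of supports comes into contact. Because the differences $t_i-t_j$ are irrational, a suitable choice of $k$ makes this happen for exactly one index $j$.

Immediately after the contact only the $j$-th term is present, and this remains true as $k$ runs over a translate of a Bohr set with $s+t_jk$ fixed. The corresponding product is therefore supported near finitely many points, and its Fourier coefficients vanish on a translate of a Bohr set. Such a function is zero, which is a contradiction.

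If $q>1$, we can only use $k\in q\Z$. We then split every function into $q$ components according to its frequencies modulo $q$, and disjointness of supports is replaced by orthogonality of vectors.

\section{Main criterion}\label{sect:Crit}

\begin{theorem}\label{th:crit}
Let $a_j\in C(\T)$, and let $O_j'$ be open sets with $\overline{O_j'}\subset\{a_j\ne0\}$. Suppose that $f=0$ is the only distribution such that $U_{t_j}f=0$ on $O_j'$ for all $j$. Then \eqref{eq:wobs} holds.
\end{theorem}

\begin{proof}
Choose $\eta>0$ and smooth functions $\chi_j$ with compact support in $\{a_j\neq0\}$ such that $\chi_j=1$ on $O_j'+[-\eta,\eta]$. Since $|\chi_j|\lesssim|a_j|$, it is enough to prove \eqref{eq:wobs} with $\chi_j$ in place of $a_j$.

{\bf Step 1}. Put $\|f\|_*=\sup_n|\widehat f(n)|$. We claim that
\begin{equation}\label{eq:sup}
\|f\|_*\lesssim\sum_j\|\chi_jU_{t_j}f\|_*,\quad f\in L^2(\T).
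\end{equation}
Otherwise there are functions $f_\nu$ and integers $n_\nu$ such that $\|f_\nu\|_*=|\widehat{f_\nu}(n_\nu)|=1$ and $\|\chi_jU_{t_j}f_\nu\|_*\to0$ for all $j$. Choose $k_\nu\in B((t_j)_j,\eta)$ with $|k_\nu+n_\nu|\le R$, where $R$ does not depend on $\nu$, and put $g_\nu=M_{k_\nu}f_\nu$. Along a subsequence, $g_\nu$ converges coefficientwise, and hence as a distribution, to some $g$. We have $g\ne0$, because $\max_{|n|\le R}|\widehat{g_\nu}(n)|=1$. By \eqref{eq:gal},
$$\left\|(T_{t_jk_\nu}\chi_j)\,U_{t_j}g_\nu\right\|_*=\|\chi_jU_{t_j}f_\nu\|_*\to0.$$
Since $T_{t_jk_\nu}\chi_j=1$ on $O_j'$, it follows that $U_{t_j}g=0$ on $O'_j$ for all $j$. This contradicts the hypothesis.

{\bf Step 2}. On Fourier coefficients, $\chi_jU_{t_j}$ acts as the operator
$$A_jc(n)=\sum_{n'}\widehat{\chi_j}(n-n')\,e\left(-\tfrac12t_jn'^2\right)c(n').$$
For $0<\eps<1$ and $k\in\Z$, put $\omega_k(n)=(1+\eps|n-k|)^{-1}$. Then
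$$|\omega_k(n)-\omega_k(n')|\le\eps|n-n'|\,\omega_k(n').$$
As $\sum_n|n\widehat{\chi_j}(n)|<\infty$, Young's inequality gives $\|A_j(\omega_kc)-\omega_kA_jc\|_2\lesssim\eps\|\omega_kc\|_2$. Applying \eqref{eq:sup} to the sequence $\omega_kc$, where $c\in\ell^2(\Z)$, we obtain
$$|c(k)|\le\|\omega_kc\|_\infty\lesssim\sum_j\|\omega_kA_jc\|_2+\eps\|\omega_kc\|_2$$
with a constant independent of $k$ and $\eps$. We square this and sum over $k$. Since $\sum_k\omega_k(n)^2\le3/\eps$, the result is
$$\|c\|_2^2\lesssim\eps^{-1}\sum_j\|A_jc\|_2^2+\eps\|c\|_2^2.$$
For small $\eps$ the last term is absorbed by the left-hand side.
\end{proof}

\section{Construction of solutions and relations}\label{sect:Constr}
From now on we use the notation of Subsection \ref{subs:general}. In this section we fix a nonempty set $E\subset\Z_q$ and write $\widetilde E=\{n\in\Z: n\bmod q\in E\}$.

\subsection{The components}
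For a distribution $g$ and $r\in\Z_q$, put
$$g^{[r]}(x):=\sum_{n\equiv r\ (\mathrm{mod}\ q)}\widehat g(n)e(nx)=\frac1q\sum_{b\in\Z_q}e(-rb/q)\,g(x+b/q).$$
Then $g^{[r]}(x+1/q)=e(r/q)g^{[r]}(x)$. By \eqref{eq:q}, for $j\in C_\alpha$ the symbol of $U_{t_j-\tau_\alpha}$ is $q$-periodic. Hence
\begin{equation}\label{eq:talbot}
(U_{t_j-\tau_\alpha}g)(x+b/q)=\sum_{r\in\Z_q}w_{j,b}(r)\,g^{[r]}(x).
\end{equation}
If the spectrum of $g$ lies in $\widetilde E$, we write $\mathbf g=(g^{[r]})_{r\in E}$.

We identify a vector $v\in\CC^E$ with a $q$-periodic sequence on $\Z$ that vanishes outside $\widetilde E$. For $\mu\in C_c^\infty(0,1/q)$, let $v\odot\mu$ be the function with Fourier coefficients $v(n)\widehat\mu(n)$. The second formula for the components shows that
\begin{equation}\label{eq:packet}
g=v\odot\mu\quad\Longrightarrow\quad\mathbf g(x)=\tfrac1q\,\mu(x)\,v\quad\text{for } x\in[0,1/q].
\end{equation}

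\subsection{The cells}
Let $D$ be the diagonal operator on $\CC^E$ with entries $e(r/q)$. Since $Dw_{j,b}=w_{j,b+1}$, we have
\begin{equation}\label{eq:D}
DW_\alpha^S(x+1/q)=W_\alpha^S(x).
\end{equation}
In particular, $\dim W_\alpha^S$ has period $1/q$.

\begin{remark}\label{rem:cont}
The space $W_\alpha^S(x)$ depends only on finitely many relations of the form $x+b/q\in S_j$. Therefore $\kappa(E,S)$ is monotone in $S$ and is continuous along increasing sequences of sets. In particular, if the sets $O_j$ are open, then $\kappa(E,O)$ can be approximated, for all $E$ at once, by using finite unions of open arcs with closures in $O_j$.
\end{remark}

Suppose that each $S_j$ is a finite union of arcs. After deleting finitely many points, the interval $(0,1/q)$ splits into open intervals $J$ on which the set $\{(j,b):x+b/q\in S_j\}$ is constant. We call them {\it cells} and denote by $W_\alpha^S(J)$ the value of $W^S_\alpha$ on $J$. By periodicity,
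\begin{equation}\label{eq:cells}
\sum_{\alpha=1}^p\sum_J|J|\dim W_\alpha^S(J)=\frac{\#E}{q}\,\kappa(E,S).
\end{equation}

\subsection{The counting}

\begin{lemma}\label{lem:count}
For $1\le i\le N$, let $J_i\subset\T$ be an open arc, let $\sigma_i\in\R$, and let $V_i\colon\Z\to\CC^d$ be a $q$-periodic sequence that vanishes outside $\widetilde E$. If $\sum_i|J_i|>d\,\#E/q$, then there are $\mu_i\in C_c^\infty(J_i)$, not all zero, such that
\begin{equation}\label{eq:system}
\sum_{i=1}^Ne\left(\tfrac12\sigma_in^2\right)\widehat{\mu_i}(n)\,V_i(n)=0
\end{equation}
for all $n\in\Z$.
\end{lemma}

\begin{proof}
Choose closed arcs $K_i$ and numbers $\eps,\eta>0$ such that
$$K_i+[-2\eta,2\eta]\subset J_i,\qquad\sum_i|K_i|>(1+2\eps)\,d\,\#E/q.$$
Let $L$ be a large integer. The $N$-tuples of measures $\mu_i$ supported in $K_i\cap L^{-1}\Z$ form a space of dimension $L\sum_i|K_i|+O(1)$. Requiring \eqref{eq:system} for $-\eps L\le n\le(1+\eps)L$ imposes at most $(1+2\eps)Ld\,\#E/q+O(1)$ linear conditions. So there is a nonzero solution. The sequences $\widehat{\mu_i}$ are $L$-periodic, and we normalize them so that $\max_{i,n}|\widehat{\mu_i}(n)|=1$. The maximum is attained at some $n_L\in[0,L)$.

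Since Bohr sets are relatively dense, there is $k\in q\Z$ such that $\|\sigma_ik\|_\T<\eta$ for all $i$ and $|k-n_L|\le R$, where $R$ does not depend on $L$. Define measures $\mu_i^L$ by
$$\widehat{\mu_i^L}(n)=e\left(\tfrac12\sigma_ik^2+\sigma_ikn\right)\widehat{\mu_i}(n+k).$$
They are supported in $K_i+[-\eta,\eta]$ and satisfy \eqref{eq:system} for $|n|\le\eps L-R$. Their Fourier coefficients are bounded by $1$, and one of the coefficients with $|n|\le R$ has modulus $1$.

Along a subsequence $L\to\infty$, the measures $\mu_i^L$ converge coefficientwise to distributions supported in $K_i+[-\eta,\eta]$. These satisfy \eqref{eq:system} for all $n$, and one of them has a nonzero coefficient with $|n|\le R$. It remains to convolve them with a function $\varphi\in C_c^\infty(-\eta,\eta)$ such that $\widehat\varphi(n)\ne0$ for $|n|\le R$.
\end{proof}

\begin{lemma}\label{lem:constr}
Let each $S_j$ be a finite union of arcs.
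\begin{enumerate}
\item[(i)] If $\kappa(E,S)>1$, then there are $h_1,\dots,h_p\in C^\infty(\T)$ with spectra in $\widetilde E$, not all zero, such that
$$\sum_{\alpha=1}^pU_{-\tau_\alpha}h_\alpha=0\qquad\text{and}\qquad\overline{\mathbf h_\alpha(x)}\in W_\alpha^S(x)\ \text{ for } x\in[0,1/q].$$
\item[(ii)] If $\kappa(E,S)<1$, then there is a nonzero $f\in C^\infty(\T)$ such that $U_{t_j}f=0$ on $S_j$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We look for functions of the form
$$h_\alpha=\sum_{J}\sum_w\overline w\odot\mu_{\alpha,J,w},\qquad\mu_{\alpha,J,w}\in C_c^\infty(J),$$
where $J$ runs over the cells and $w$ runs over a basis of $W_\alpha^S(J)$. By \eqref{eq:packet}, such functions satisfy $\overline{\mathbf h_\alpha(x)}\in W_\alpha^S(x)$ on $[0,1/q]$, and they all vanish only if all the $\mu_{\alpha,J,w}$ do. The relation $\sum_\alpha U_{-\tau_\alpha}h_\alpha=0$ is a system \eqref{eq:system} with $d=1$. By \eqref{eq:cells}, the total length of its arcs is $\kappa(E,S)\#E/q>\#E/q$. So Lemma \ref{lem:count} applies.

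(ii) This time put $g_\alpha=\sum_J\sum_v v\odot\mu_{\alpha,J,v}$, where $v$ runs over a basis of the space
$$\Big\{v\in\CC^E:\sum_{r\in E}w(r)v(r)=0\text{ for all } w\in W_\alpha^S(J)\Big\}.$$
The equations $U_{-\tau_\alpha}g_\alpha=U_{-\tau_1}g_1$ for $2\le\alpha\le p$ form a system \eqref{eq:system} with $d=p-1$, which is empty if $p=1$. The total length of the arcs is
$$(p-\kappa(E,S))\,\#E/q>(p-1)\,\#E/q.$$
Hence there is a nontrivial solution, and the common value $f=U_{-\tau_\alpha}g_\alpha$ is nonzero. Let $j\in C_\alpha$. Every point of $S_j$ has the form $x+b/q$ with $x\in[0,1/q]$. By \eqref{eq:talbot} and \eqref{eq:packet}, the function $U_{t_j}f=U_{t_j-\tau_\alpha}g_\alpha$ vanishes at this point.
\end{proof}

\section{Structure of the contact set}\label{sect:Contact}

\subsection{The contact set is finite}

\begin{lemma}\label{lem:contact}
Let $\mathbf g,\mathbf h\colon\T\to\CC^n$ be continuous, and put $H(x,y)=\langle\mathbf g(x-y),\mathbf h(x)\rangle$. Suppose that $H(\cdot,y)\equiv0$ for $0\le y\le\ell$, where $\ell>0$. Then there is a finite set $K\subset\T$ with the following property: for every $\delta>0$, the support of $H(\cdot,y)$ lies in $K+(-\delta,\delta)$ for all $y$ sufficiently close to $\ell$.
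\end{lemma}

\begin{proof}
Let $Z$ be the support of $H$ in $\T\times\R$, and put $K=\{x:(x,\ell)\in Z\}$. The stated property follows from the compactness of $\T$, so we only have to show that $K$ is finite.

If it is not, its lift to $\R$ contains points $x_0<x_1<\dots<x_n$ with $x_n-x_0<\ell$. By the definition of $K$, there are $x_i'$ arbitrarily close to $x_i$ and $z_i$ arbitrarily close to $x_i-\ell$ such that $\langle\mathbf g(z_i),\mathbf h(x_i')\rangle\ne0$. For $i<j$ we have $x_i-(x_j-\ell)\in(0,\ell)$. So we may assume that $x_i'-z_j\in(0,\ell)$, and then $\langle\mathbf g(z_j),\mathbf h(x_i')\rangle=0$. Thus the matrix
$$\big(\langle\mathbf g(z_j),\mathbf h(x_i')\rangle\big)_{i,j=0}^n$$
is triangular with nonzero diagonal entries. This is impossible, since its rank is at most $n$.
\end{proof}

\subsection{Functions supported near a finite set}

\begin{lemma}\label{lem:bohr}
Let $\theta\in\R^N$, and suppose that every rational number of the form $\sum_in_i\theta_i$ with $n_i\in\Z$ is an integer. Let $\eta>0$ and let $X\subset\T$ be finite. Then there is $\delta>0$ such that every $F\in C(\T)$ with $\supp F\subset X+(-\delta,\delta)$ and $\widehat F=0$ on $B(\theta,\eta)$ is zero.
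\end{lemma}

\begin{proof}
{\bf Step 1}. We show that the characters $l\mapsto e(-lx)$, $x\in X$, are linearly independent on $B(\theta,\eta/2)$.

Let $G'$ be the closure of $\Z\theta$ in $\T^N$. Its dual group is isomorphic to the subgroup of $\R/\Z$ generated by the $\theta_i$. This subgroup is torsion-free by hypothesis, so $G'$ is connected. Let $G$ be the closure of
$$\{(l\theta,(lx)_{x\in X}):l\in\Z\}\quad\text{in }\T^N\times\T^X.$$
It is a finite union of cosets of a subtorus $G_0$. The projection of $G_0$ is a closed subgroup of finite index in $G'$, so it equals $G'$. Hence every coset of $G_0$ in $G$ meets the relatively open set
$$V=\{(\vartheta,z)\in G:\|\vartheta_i\|_\T<\eta/2\text{ for all } i\}.$$
If $\sum_xc_xe(-lx)=0$ on $B(\theta,\eta/2)$, then the trigonometric polynomial $\sum_xc_xe(-z_x)$ vanishes on $V$ by continuity. By analyticity it vanishes on every coset, that is, on $G$. Therefore $\sum_xc_xe(-lx)=0$ for all $l\in\Z$, and all the $c_x$ are zero.

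{\bf Step 2}. By Step 1, there are a finite set $B'\subset B(\theta,\eta/2)$ and $\gamma>0$ such that
\begin{equation}\label{eq:indep}
\max_{l\in B'}\Big|\sum_{x\in X}c_xe(-lx)\Big|\ge\gamma\max_{x\in X}|c_x|\quad\text{for all } c\in\CC^X.
\end{equation}
Take $R$ such that $B'\subset[-R,R]$ and every real number lies within distance $R$ of $B(\theta,\eta/2)$.

For small $\delta$ we can write $F=\sum_xT_xF_x$, where the functions $F_x$ are supported in $(-\delta,\delta)$. We regard them as functions on $\R$. Let $M$ be the maximum of $|\widehat{F_x}(\xi)|$ over $x\in X$ and $\xi\in\R$, and suppose that it is attained at $\xi=\xi_0$. By Bernstein's inequality, each $\widehat{F_x}$ is Lipschitz with constant $2\pi\delta M$.

Choose $l_0\in B(\theta,\eta/2)$ with $|l_0-\xi_0|\le R$. For $l\in B'$ we have $l_0+l\in B(\theta,\eta)$, and so
$$0=\widehat F(l_0+l)=\sum_{x\in X}e(-lx)\,e(-l_0x)\,\widehat{F_x}(l_0+l).$$
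Here $|\widehat{F_x}(l_0+l)-\widehat{F_x}(\xi_0)|\le4\pi\delta RM$. Applying \eqref{eq:indep} to $c_x=e(-l_0x)\widehat{F_x}(\xi_0)$, we get $\gamma M\le4\pi\delta RM\,\#X$. For small $\delta$ this forces $M=0$.
\end{proof}

\section{Main lemma}\label{sect:Lemma}

\begin{lemma}\label{lem:main}
Let $f$ be a nonzero distribution and put $E=\{r\in\Z_q:f^{[r]}\ne0\}$. If $U_{t_j}f=0$ on an open set $O_j$ for each $j$, then $\kappa(E,O)\le1$.
\end{lemma}

\begin{proof}
Suppose that $\kappa(E,O)>1$.

{\bf Step 1}. By Remark \ref{rem:cont}, there are finite unions of arcs $S_j$ and $\rho>0$ such that $\kappa(E,S)>1$ and $S_j+[-2\rho,2\rho]\subset O_j$. We convolve $f$ with a mollifier supported in $(-\rho,\rho)$, chosen narrow enough that all the components $f^{[r]}$, $r\in E$, stay nonzero. Thus we may assume that $f$ is smooth and that
$$U_{t_j}f=0\quad\text{on } S_j+[-\rho,\rho].$$
Put $g_\alpha=U_{\tau_\alpha}f$, take the functions $h_\alpha$ from Lemma \ref{lem:constr}(i), and define
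$$H_\alpha(x,y):=\langle\mathbf g_\alpha(x-y),\mathbf h_\alpha(x)\rangle=\sum_{r\in E}g_\alpha^{[r]}(x-y)\,\overline{h_\alpha^{[r]}(x)}.$$
This function has period $1/q$ in $x$ and period $1$ in $y$.

For $x\in[0,1/q]$, the vector $\overline{\mathbf h_\alpha(x)}$ is a linear combination of the vectors $w_{j,b}|_E$ with $j\in C_\alpha$ and $x+b/q\in S_j$. By \eqref{eq:talbot}, $H_\alpha(x,y)$ is the same linear combination of the numbers $(U_{t_j}f)(x+b/q-y)$. Therefore $H_\alpha(\cdot,y)\equiv0$ for $|y|\le\rho$.

Let $\mathcal A$ be the nonempty set of those $\alpha$ for which $h_\alpha\ne0$. The functions $g_\alpha^{[r]}$, $r\in E$, are nonzero and have disjoint spectra, so they are linearly independent. Hence $H_\alpha\not\equiv0$ for $\alpha\in\mathcal A$, and we can put
$$\ell_\alpha:=\inf\{y>0:H_\alpha(\cdot,y)\not\equiv0\}\in[\rho,1].$$
By continuity,
\begin{equation}\label{eq:free}
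H_\alpha(\cdot,y)\equiv0\quad\text{for } y\in[-\rho,\ell_\alpha]+\Z.
\end{equation}

{\bf Step 2}. Let $s\in\R$ and $k\in q\Z$. Since $\sum_\alpha U_{-\tau_\alpha}h_\alpha=0$, identity \eqref{eq:gal} gives
$$0=\sum_{\alpha\in\mathcal A}\langle U_{\tau_\alpha}M_kT_sf,h_\alpha\rangle=\sum_{\alpha\in\mathcal A}e\left(-\tfrac12\tau_\alpha k^2\right)\langle M_kT_{s+\tau_\alpha k}\,g_\alpha,h_\alpha\rangle.$$
As $q$ divides $k$, components with different indices $r$ are orthogonal in these scalar products. Thus
\begin{equation}\label{eq:key}
\sum_{\alpha\in\mathcal A}e\left(-\tfrac12\tau_\alpha k^2\right)\int_\T e(kx)\,H_\alpha(x,s+\tau_\alpha k)\,dx=0.
\end{equation}

{\bf Step 3}. We now single out one term of \eqref{eq:key}. Choose $0<\eps<\rho$ such that $2\eps$ is smaller than every nonzero difference $|\ell_\alpha-\ell_{\alpha'}|$. There is a nonzero $k_0\in q\Z$ such that
$$\tau_\alpha k_0\equiv\eps_\alpha\pmod1,\qquad|\eps_\alpha|<\eps,\qquad\alpha\in\mathcal A.$$
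The numbers $\eps_\alpha$ are pairwise distinct, because the differences $\tau_\alpha-\tau_{\alpha'}$ are irrational. It follows that the numbers $\ell_\alpha-\eps_\alpha$ are positive and pairwise distinct. Let $s_0=\ell_\beta-\eps_\beta$ be the smallest of them. Then $-\rho<s_0+\eps_\alpha<\ell_\alpha$ for all $\alpha\ne\beta$. Fix $\eta>0$ such that
$$s_0+\eps_\alpha+[-2\eta,2\eta]\subset[-\rho,\ell_\alpha],\quad\alpha\in\mathcal A\setminus\{\beta\}.$$

Put $\theta=(q(\tau_\alpha-\tau_\beta))_{\alpha\in\mathcal A}$. Let $|y-\ell_\beta|<\eta$ and $l\in B(\theta,\eta)$. We apply \eqref{eq:key} with $k=k_0-ql$ and $s=y-\tau_\beta k$. For $\alpha\ne\beta$ we have
$$s+\tau_\alpha k\equiv s_0+\eps_\alpha+(y-\ell_\beta)-l\theta_\alpha\pmod 1,$$
so the term with index $\alpha$ vanishes by \eqref{eq:free}. What remains is
\begin{equation}\label{eq:one}
\int_\T e(-qlx)\,e(k_0x)\,H_\beta(x,y)\,dx=0,\qquad l\in B(\theta,\eta),\quad|y-\ell_\beta|<\eta.
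\end{equation}

{\bf Step 4}. Define $F_y\in C(\T)$ by $F_y(qx)=e(k_0x)H_\beta(x,y)$. This is possible because the right-hand side has period $1/q$ in $x$. By \eqref{eq:one}, $\widehat{F_y}=0$ on $B(\theta,\eta)$ whenever $|y-\ell_\beta|<\eta$.

Let $K$ be the finite set given by Lemma \ref{lem:contact} for $H_\beta$ and $\ell_\beta$. By \eqref{eq:q}, the vector $\theta$ satisfies the hypothesis of Lemma \ref{lem:bohr}. Let $\delta$ be the number given by that lemma for $\theta$, $\eta$ and $X=qK$. For all $y$ sufficiently close to $\ell_\beta$, the support of $F_y$ lies in $X+(-\delta,\delta)$, and hence $F_y=0$. So $H_\beta(\cdot,y)\equiv0$ for all $y$ in a neighbourhood of $\ell_\beta$. This contradicts the definition of $\ell_\beta$.
\end{proof}

\section{Proof of Theorem 1}\label{sect:Th1}

{\bf Step 1}. We first compute $\kappa$. Put $N_j(x)=\#\{b\in\Z_q:x+b/q\in S_j\}$, so that $\int_\T N_j=q|S_j|$. For arbitrary times we have $\dim W^S_\alpha\le\sum_{j\in C_\alpha}N_j$, and therefore
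\begin{equation}\label{eq:upper}
\kappa(\Z_q,S)\le\sum_j|S_j|.
\end{equation}
Now let all the differences be irrational, so that each class $C_\alpha$ consists of a single index $j$. Then $\dim W_\alpha^S(x)$ is the rank of a submatrix of the Fourier matrix $(e(rb/q))_{b,r}$ with $N_j(x)$ rows and $\#E$ columns. The squared Hilbert--Schmidt norm of this submatrix is $N_j(x)\#E$, and its squared operator norm is at most $q$. So its rank is at least $N_j(x)\#E/q$. Integrating, we find
\begin{equation}\label{eq:lower}
\kappa(E,S)\ge\sum_j|S_j|\quad\text{for every nonempty } E\subset\Z_q.
\end{equation}

{\bf Step 2}. Part (a) follows from \eqref{eq:lower} and Lemma \ref{lem:main}, applied with $O_j=\T\setminus\supp U_{t_j}f$.

{\bf Step 3}. To prove (b), choose open sets $O_j'$ with $\overline{O_j'}\subset O_j$ and $\sum_j|O_j'|>1$. Choose also continuous functions $0\le a_j\le\mathbf 1_{O_j}$ that are positive on $\overline{O_j'}$. By (a), the hypothesis of Theorem \ref{th:crit} is satisfied. This gives \eqref{eq:wobs}, and hence \eqref{eq:obs}.

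{\bf Step 4}. To prove (c), cover each $K_j$ by a finite union of arcs $S_j$ so that $\sum_j|S_j|<1$. By \eqref{eq:upper}, Lemma \ref{lem:constr}(ii) applies with $E=\Z_q$. \qed

\medskip

Corollary \ref{cor:1} is immediate from parts (b) and (c).

\begin{proof}[Proof of Corollary \ref{cor:2}]
After a dilation we may assume that $P_1=1$. Then $t=1/P_2$ is irrational. The sets $\Omega_1$ and $t\Omega_2$ are $1$-periodic, so they define open sets $O_1,O_2\subset\T$ with $|O_1|+|O_2|>1$. Choose an open set $O_2'$ with $\overline{O_2'}\subset O_2$ and $|O_1|+|O_2'|>1$. Every translate of $O_2$ contains one of finitely many fixed translates of $O_2'$. So Theorem \ref{th:1}(b) gives
\begin{equation}\label{eq:unif}
\|f\|_2^2\lesssim\int_{O_1}|f|^2+\int_{O_2}|T_yU_tf|^2,\quad f\in L^2(\T),
\end{equation}
uniformly in $y$.

For a Schwartz function $\phi$ on $\R$ and $\xi\in[0,1]$, put
$$\phi_\xi(x)=\sum_{n\in\Z}\widehat\phi(n+\xi)e(nx)=\sum_{l\in\Z}\phi(x+l)\,e(-\xi(x+l)).$$
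Then $\int_0^1|\phi_\xi(x)|^2d\xi=\sum_l|\phi(x+l)|^2$. Define $\psi$ by $\widehat\psi(\zeta)=e(-t\zeta^2/2)\widehat\phi(\zeta)$, so that $\psi_\xi=e(-t\xi^2/2)\,T_{t\xi}U_t\phi_\xi$. Applying \eqref{eq:unif} to $\phi_\xi$ and integrating in $\xi$, we get
$$\int_\R|\phi|^2\lesssim\int_{\Omega_1}|\phi|^2+\int_{t\Omega_2}|\psi|^2.$$
Finally, for a Schwartz function $F$ take $\phi(x)=e(-x^2/(2t))F(x)$. The formula for the Schr\"odinger kernel on the line gives $|\psi(x)|=t^{-1/2}|\widehat F(x/t)|$. This proves the corollary for Schwartz functions, and the general case follows by density.
\end{proof}

\section{Proof of Theorem 2}\label{sect:Th2}

{\bf Step 1}. Suppose that $\kappa(O)>1$. By Remark \ref{rem:cont}, there are open sets $O_j'$ with $\overline{O_j'}\subset O_j$ and $\kappa(O')>1$. By Lemma \ref{lem:main}, no nonzero distribution $f$ satisfies $U_{t_j}f=0$ on $O_j'$ for all $j$. Theorem \ref{th:crit} now gives \eqref{eq:wobs}.

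{\bf Step 2}. Conversely, suppose that $p\ge2$ and that \eqref{eq:wobs} holds with a constant $C$. Take $\eps>0$ with $Cm\eps^2<1$, and choose finite unions of closed arcs $S_j$ such that
$$\{|a_j|\ge\eps\}\subset S_j\subset O_j.$$
If $f\in L^2(\T)$ and $U_{t_j}f=0$ on $S_j$ for all $j$, then \eqref{eq:wobs} gives $\|f\|_2^2\le Cm\eps^2\|f\|_2^2$, so $f=0$. By Lemma \ref{lem:constr}(ii), it follows that
$$1\le\kappa(E,S)\le\kappa(E,O)\quad\text{for every nonempty } E\subset\Z_q.$$

{\bf Step 3}. It remains to exclude the equality $\kappa(E,O)=1$. If it holds, then $\dim W_\alpha^S=\dim W_\alpha^O$ almost everywhere, for each $\alpha$. For every $n\in\N$, the set $\{\dim W_\alpha^S\ge n\}$ is closed and is contained in the open set $\{\dim W_\alpha^O\ge n\}$. Their difference is open and has measure zero, so it is empty. Since $\T$ is connected, we conclude that $\dim W_\alpha^O$ is constant.

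The sets $O_j$ are open, so $W_\alpha^O(x')\supset W_\alpha^O(x)$ for all $x'$ close to $x$. Hence the space $W=W_\alpha^O(x)$ itself does not depend on $x$. By \eqref{eq:D}, it is invariant under $D$. The diagonal entries of $D$ are distinct, so $W$ is spanned by coordinate vectors. As the sets $O_j$ are nonempty, $W$ contains some vector $w_{j,b}|_E$, and this vector has no zero entries. Thus $W=\CC^E$. This holds for every $\alpha$, so $\kappa(E,O)=p\ge2$, a contradiction.

{\bf Step 4}. Finally, let $p=1$ and $E=\Z_q$, and put $g=U_{\tau_1}f$. The map $f\mapsto\sqrt q\,\mathbf g|_{[0,1/q]}$ is unitary from $L^2(\T)$ onto $L^2([0,1/q];\CC^E)$. By \eqref{eq:talbot},
$$\sum_j\|a_jU_{t_j}f\|_2^2=\int_0^{1/q}\sum_{j,b}|a_j(x+b/q)|^2\,\Big|\sum_{r\in\Z_q}w_{j,b}(r)\,g^{[r]}(x)\Big|^2dx.$$
The integrand is a nonnegative Hermitian form in $\mathbf g(x)$ that depends continuously on $x$. So \eqref{eq:wobs} holds if and only if this form is positive definite at every $x\in[0,1/q]$. In view of \eqref{eq:D}, this means that $W_1^O(x)=\CC^E$ for all $x\in\T$. \qed

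\end{document}
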